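\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\CTP}{\mathsf{CTP}}
\newcommand{\RTP}{\mathsf{RTP}}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\ET}{\textsc{ExpTime}}
\newcommand{\ES}{\textsc{ExpSpace}}
\newcommand{\EET}{\textsc{2ExpTime}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rt}{{\rightarrow}}
\newcommand{\lt}{{\leftarrow}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
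\newcommand{\kw}[1]{\mathit{#1}}

\title{Containment for Conditional and Regular Tree Patterns\\ on All Axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Conditional tree patterns are XML tree patterns whose descendant edges carry a condition on the intermediate nodes. Facchini, Hirai, Marx and Sherkhonov proved that their containment problem is \PS-complete. They asked about regular tree patterns, in which any path may be iterated.

We determine the complexity of containment for both kinds of patterns, for every set of axes among child, parent, next sibling and previous sibling, and for every combination of label negation, disjunction, union, path equality and path intersection. The \PS{} bound extends to positive Conditional XPath with all four axes and path equality. If one vertical axis is omitted, it also extends to positive Regular XPath with path equality, and to union-free conditional patterns with unrestricted intersection. Every other fragment is complete for \ET, \ES{} or \EET. In particular, containment of regular tree patterns is \ET-complete if both child and parent are available, and \PS-complete otherwise.
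\end{abstract}

\section{Introduction}

Tree patterns form the conjunctive, downward core of XPath, and their containment problem is \textsc{coNP}-complete \cite{MS,NS}. Facchini, Hirai, Marx and Sherkhonov \cite{FHMS} added the conditional step $(\dn;?\theta)^*;\dn$, which descends through nodes satisfying $\theta$. They showed that containment of the resulting \emph{conditional tree patterns} is \PS-complete, also with disjunction and negated labels. For \emph{regular tree patterns}, where the star applies to arbitrary paths, they left the problem between \PS{} and \ET.

Both languages are small parts of larger ones. Conditional and Regular XPath \cite{Marx04,Marx05} move along four axes: child ($\dn$), parent ($\up$), next sibling ($\rt$) and previous sibling ($\lt$). They have also been expanded with path equality and path intersection \cite{CL}. With full negation, containment is \ET-hard already for the downward fragments. This paper finds out how far the \PS{} bound reaches without negation, and what happens beyond that point.

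\subsection*{Main results}

We write $\CTP_A^S$ and $\RTP_A^S$ for conditional and regular tree patterns with axes $A$ and additional operators $S$. The possible operators are negation of labels ($\neg$), disjunction ($\vee$), union of paths ($\cup$), path equality ($\approx$) and intersection of paths ($\cap$). The language of \cite{FHMS} is $\CTP_{\dn}$.

\begin{thm}\label{thm:main}
Let $\emptyset\neq A\subseteq\{\dn,\up,\rt,\lt\}$ and $S\subseteq\{\neg,\vee,\cup,\approx,\cap\}$. Containment is complete for the class given in the following table. This holds for node formulas and for path formulas, over single-labeled and over multi-labeled trees.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll|cc}
 & & $\{\dn,\up\}\not\subseteq A$ & $\{\dn,\up\}\subseteq A$\\ \hline
$\CTP_A^S$ & $\cap\notin S$ & \PS & \PS\\
 & $\cap\in S$, $\cup\notin S$ & \PS & \ES\\
 & $\cap\in S$, $\cup\in S$ & \ES & \ES\\ \hline
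$\RTP_A^S$ & $\cap\notin S$ & \PS & \ET\\
 & $\cap\in S$ & \ES & \EET
\end{tabular}
\end{center}
\end{thm}

The fourth row answers the question of \cite{FHMS} for every choice of axes. The space bounds come from a more general statement (Theorem~\ref{thm:upper}). Without intersection, $\phi\subseteq\psi$ is decidable in \PS{} as soon as no single star of $\phi$ iterates both $\dn$ and $\up$. Nothing of this kind is asked of $\psi$.

Two structural facts carry the upper bounds. First, such a $\phi$ has countermodels of quadratic Strahler number, even if it uses intersection. Second, with one vertical axis, the partial matches of an intersection of conditional paths form a lattice. This lets us describe exponentially many partial matches with polynomially many bits.

\subsection*{Organization}

The introduction continues with an example and related work. Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:models} proves the two structural facts. Section~\ref{sec:cont} gives the lower bounds and then the upper bounds. Section~\ref{sec:concl} lists what remains open.

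\subsection*{Motivation}

Abbreviate $(\dn;?\theta)^*;\dn$ by $\dn_\theta$. The path $\alpha_i=\dn_{a_i};?p_i;\dn_{b_i}$ describes an access policy: the route to a node passes a checkpoint $p_i$, with $a_i$ true before it and $b_i$ true after it. The nodes that meet $n$ such policies are selected by $\alpha_1\cap\dots\cap\alpha_n$. Intersections of conditional paths can be rewritten as unions \cite{FHMS}, but here the rewriting lists all orders of the $n$ checkpoints. The second row of the table says that containment can be decided without paying for this blow-up.

\subsection*{Related work}

The upper bound of \cite{FHMS} is a reduction to existential CTL \cite{KV}, so it covers only the child axis and conditional steps.

The closest later results concern graphs. Reutter \cite{Reu} stated a \PS{} bound for containment of nested regular expressions, using countermodels with few levels of branches. Nakamura proved that the positive calculus of relations with transitive closure is \ES-complete \cite{Nak25}. He also proved that relational Kleene algebra with tests, domain, converse and loops is \PS-complete \cite{Nak26}. Both proofs use countermodels of small pathwidth. By unravelling, \cite{Nak26} gives the \PS{} bound for downward regular tree patterns without $\approx$ and $\cap$, and we claim no novelty for that case. The graph results do not transfer to the other axes, because a tree node has only one parent and one next sibling. Indeed, converse is harmless on graphs, whereas the parent axis makes regular tree patterns \ET-hard. Section~\ref{sec:thin} adapts the idea of thin countermodels to trees. For Strahler numbers and their use in space-bounded algorithms see \cite{ELS}.

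The \ET{} and \EET{} \emph{upper} bounds in the table are known even with full negation \cite{Marx04,CL}. Our automata, with their loop tables and products, follow \cite{GLL,CL}. The lower bounds of \cite{CL} use negation, and the \ET-hardness for monadic datalog \cite{FGS} concerns a language with branching recursion. Our hardness proof for intersection on words follows F\"urer \cite{Fur}. We take the encoding of bits by differences in depth from Bj\"orklund, Martens and Schwentick \cite{BMS}, who use a schema, and the removal of a top-level union from Miklau and Suciu \cite{MS}.

Closure of matches under pointwise minimum underlies the tractable cases of conjunctive query evaluation on trees \cite{GKS}. Conjunctive queries over siblings are known to add no cost to the static analysis of tree patterns under schemas \cite{MOP}. Section~\ref{sec:lattice} uses a closure property of this kind for nested conditional paths along entire branches.

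\section{Preliminaries}\label{sec:prelim}

\subsection{Trees}

Trees are finite, unranked and sibling-ordered. Each node carries a finite set of labels from an infinite alphabet. A tree is \emph{single-labeled} if each node has exactly one label, and \emph{multi-labeled} if no restriction is made.

The \emph{closure} $\cl(v)$ consists of $v$, its ancestors, and all their siblings. A nonempty union $X$ of closures is \emph{closed}. It induces a tree $T|X$.

We also view $T$ as a binary tree, in which $v{\cdot}1$ is the first child of $v$ and $v{\cdot}2$ is its next sibling. The \emph{moves} $1,2$ follow these edges, and $\bar1,\bar2$ follow them backwards. The binary subtree at $v$ is denoted by $B_v$. The \emph{Strahler number} $\str$ of the empty binary tree is $0$. If the two subtrees of the root have numbers $s_1,s_2$, then the tree has number $\max(s_1,s_2,1+\min(s_1,s_2))$.

\begin{lem}\label{lem:str}
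\begin{enumerate}[label=(\roman*),nosep]
\item Attaching binary trees of Strahler number at most $t$ at empty positions of a binary tree raises its number by at most $t$.
\item The part of $B_w$ covered by the closures of $K\ge1$ nodes of $B_w$ has Strahler number at most $2+\log_2K$.
\end{enumerate}
\end{lem}
\begin{proof}
The defining function is monotone and commutes with adding $t$ to both arguments, which gives (i). For (ii), the binary paths from $w$ to the $K$ nodes form a tree with at most $K$ leaves, and Strahler number $h$ requires $2^{h-1}$ leaves. The closures add only chains of later siblings, so (i) applies with $t=1$.
\end{proof}

\subsection{XPath and tree patterns}

\begin{defi}
The node formulas $\phi$ and path formulas $\alpha$ of $\RTP_A$ are given by
\[
\phi::=p\mid\top\mid\phi\wedge\phi\mid\tup{\alpha}\phi
\qquad\qquad
\alpha::=d\mid{?\phi}\mid\alpha;\alpha\mid\alpha^*,
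\]
where $p$ is a label and $d\in A$. In $\CTP_A$ the star occurs only in \emph{conditional steps} $d_\theta:=(d;?\theta)^*;d$. The superscript $S$ adds, according to its members, the node formulas $\neg p$, $\phi\vee\phi$, $\alpha\approx\alpha$ and the path formulas $\alpha\cup\alpha$, $\alpha\cap\alpha$.
\end{defi}

A path formula denotes a binary relation $\sem{\alpha}_T$. The test $?\phi$ is the identity on the nodes satisfying $\phi$. The operators $;$, $^*$, $\cup$, $\cap$ are composition, reflexive transitive closure, union and intersection. The formula $\tup\alpha\phi$ holds at $v$ if $\alpha$ leads from $v$ to a node satisfying $\phi$, and $\alpha\approx\beta$ means $\tup{\alpha\cap\beta}\top$. We write $d^+$ for $d_\top$ and $d^k$ for the $k$-fold composition, with $d^0={?\top}$.

A formula is \emph{one-way} if it has no subformula $\alpha^*$ such that both $\dn$ and $\up$ occur in $\alpha$ outside tests. All formulas of $\CTP_A^S$ are one-way. So are all formulas of $\RTP_A^S$ when $\{\dn,\up\}\not\subseteq A$.

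The following is immediate by induction on formulas.

\begin{fact}\label{fact:pres}
If $X$ is closed, a formula true at a node of $T|X$ is true at that node of $T$. A formula without $\neg$ is preserved by every \emph{homomorphism}, that is, by every map preserving the labels and axes that occur in the formula.
\end{fact}

\subsection{Containment}

We write $\phi\subseteq\psi$ if $T,v\models\phi$ implies $T,v\models\psi$ for all $T$ and $v$. A pair $T,v$ violating this is a \emph{countermodel}. For paths, $\alpha\subseteq\beta$ means that $\sem\alpha_T\subseteq\sem\beta_T$ for all $T$.

Clearly $\phi\subseteq\psi$ iff ${?\phi}\subseteq{?\psi}$. Conversely, $\alpha\subseteq\beta$ iff $\tup\alpha e\subseteq\tup\beta e$, where $e$ is a fresh label that is exempt from the single-label restriction. Our algorithms check that restriction node by node, so they can allow the exemption. It therefore suffices to treat node formulas.

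\section{Interpreting patterns}\label{sec:models}

\subsection{Interpreting patterns by automata}\label{sec:aut}

An \emph{automaton} $M$ has finitely many states and two kinds of transitions. A transition $(q,\mu,q')$ performs the move $\mu$. A transition $(q,?\theta,q')$ stays at the current node and requires the test $\theta$ to hold there. A \emph{run} is a sequence of pairs (node, state) that follows the transitions. The \emph{loop predicate} $M[q,q']$ holds at $v$ if there is a run from $(v,q)$ to $(v,q')$. Tests are node formulas or loop predicates of automata defined earlier.

For each path formula $\alpha$ we build an automaton $M_\alpha$ whose runs from the initial to the final state connect exactly the pairs in $\sem\alpha_T$.
\begin{itemize}
\item The axes $\dn,\up,\rt,\lt$ get two-state automata for $1\,2^*$, $\bar2^*\bar1$, $2$ and $\bar2$. A test gets a single transition.
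\item For $;$, $\cup$ and $^*$ we use the usual constructions, which link disjoint automata and at most two new states by $?\top$-transitions.
\item The states of $M_{\alpha\cap\beta}$ are pairs of states of $M_\alpha$ and $M_\beta$. It has a $\mu$-transition from $(p,q)$ to $(p',q')$ if $(p,\mu,p')$ and $(q,\mu,q')$ are transitions. It can also go from $(p,q)$ to $(p',q)$ by testing $M_\alpha[p,p']$, and to $(p,q')$ by testing $M_\beta[q,q']$.
\end{itemize}
A run of $M_{\alpha\cap\beta}$ from $u$ to $v$ yields runs of both factors. Conversely, cut a run of a factor at its last visit to each node of the simple binary path from $u$ to $v$. This splits the run into loops and the moves of that path. Hence two runs from $u$ to $v$ combine into a run of $M_{\alpha\cap\beta}$ \emph{along the simple path}.

For $\chi=\tup\alpha\theta$, the automaton $M_\chi$ extends $M_\alpha$ by a $?\theta$-transition from the final state to a new state $f$, which has a self-loop for every move. If $i$ is the initial state, then $\chi$ is equivalent to $M_\chi[i,f]$. Path equalities are read as $\tup{\alpha\cap\beta}\top$.

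A formula of size $n$ thus gives a list $M_1,\dots,M_k$ of $O(n)$ automata. The formula is a positive Boolean combination of labels, negated labels, $\top$ and loop predicates. So is every test of $M_j$, using only automata $M_i$ with $i<j$. Each automaton has $2^{O(n)}$ states. If $\cap$ is absent, products arise only from $\approx$ and are not nested, so there are $O(n^2)$ states.

\subsection{Thin countermodels}\label{sec:thin}

Call a run \emph{monotone} if it does not use both $1$ and $\bar1$. A run without $\bar1$ stays in the closure of its last node. A run without $1$ stays in the closure of its first node.

\begin{lem}\label{lem:turns}
Let $M$ be one of the automata of a one-way formula of size $n$. Every run of $M$ can be replaced by a concatenation of $O(n)$ monotone runs that has the same first and last pair and visits no additional nodes.
\end{lem}
\begin{proof}
We show by induction that $|\alpha|$ pieces suffice for $M_\alpha$. Runs for axes and tests are monotone. For composition the numbers of pieces add, and for union we take the larger one.

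In $\alpha^*$, one vertical axis does not occur outside tests. Then one of the moves $1,\bar1$ does not occur in $M_{\alpha^*}$, and all runs are monotone.

A run of a product can be replaced by a run along the simple path. That path goes up and then down, so it has two monotone pieces, and every walk with the same ends visits all its nodes. Finally, the part of a run of $M_\chi$ spent in state $f$ can also be replaced by a simple path.
\end{proof}

\begin{thm}\label{thm:thin}
Let $\phi$ be one-way and let $\psi$ be arbitrary; both may use all five operators. For every countermodel $T,v$ of $\phi\subseteq\psi$ there is a closed set $X$ such that $T|X,v$ is a countermodel and $\str(T|X)=O(|\phi|^2)$.
\end{thm}
\begin{proof}
Let $M_1,\dots,M_k$ be the automata of $\phi$. Let $m$ bound their numbers of states, and let $c$ bound the number of pieces in Lemma~\ref{lem:turns}. We define closed sets $\cl(v)=X_k\subseteq X_{k-1}\subseteq\dots\subseteq X_0$ with the following property.
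\begin{itemize}
\item[$(\dagger)$] If a loop predicate of $M_j$ holds in $T$ at a node of $X_j$, then it has a witnessing run that stays in $X_{j-1}$. The tests of this run are evaluated in $T$.
\end{itemize}

Suppose $X_j$ is defined. Its complement is a disjoint union of binary subtrees $B_w$, where $w$ is the first child of a node of $X_j$. Consider each such $w$ and each pair $q,q'$ for which $M_j$ has a run from $(w,q)$ to $(w,q')$ inside $B_w$. By Lemma~\ref{lem:turns} we can choose one such run that lies in the closures of at most $c$ nodes of $B_w$. Let $X_{j-1}$ be $X_j$ together with all these closures.

A loop at a node of $X_j$ leaves $X_j$ only for excursions into the sets $B_w$, and each excursion starts and ends at $w$. Replacing every excursion by the chosen run with the same end states proves $(\dagger)$. In each $B_w$ we have added the closures of at most $cm^2$ nodes. By Lemma~\ref{lem:str}, the set $X=X_0$ satisfies
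\[
\str(T|X)\le 2+k\,\bigl(2+\log_2(cm^2)\bigr)=O(|\phi|^2).
\]

We now show by induction on $j$ that a loop predicate of $M_j$ true in $T$ at a node of $X_j$ is also true there in $T|X$. Take the run given by $(\dagger)$. Its tests are made at nodes of $X_{j-1}$, and $X_{j-1}\subseteq X_i$ for all $i<j$. They are positive in the loop predicates of the automata $M_i$ with $i<j$, so they remain true by the induction hypothesis. The moves of the run are also moves of $T|X$.

Since $v$ lies in every $X_j$, we get $T|X,v\models\phi$. By Fact~\ref{fact:pres}, $T|X,v\not\models\psi$.
\end{proof}

\subsection{Intersections of conditional paths}\label{sec:lattice}

In this subsection $\{\dn,\up\}\not\subseteq A$. We fix a tree $T$ and a formula $\chi=\tup\alpha\theta$ of $\CTP_A^{\neg,\vee,\approx,\cap}$.

Unfold $\alpha;?\theta$ into a conjunctive query with a set $Z$ of $O(|\chi|)$ variables, a start variable $x$ and an end variable $y$. A composition introduces a variable, an intersection shares both ends, and a test identifies its ends. The atoms are of three kinds:
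\begin{itemize}[nosep]
\item $P(z)$: the node $z$ satisfies $P$;
\item $\kw{desc}_P(z,z')$: $z'$ is a proper descendant of $z$, and $P$ holds strictly between them;
\item $\kw{sib}_P(z,z')$: $z'$ is a later sibling of $z$, and $P$ holds strictly between them.
\end{itemize}
Here $P$ is a proper subformula of $\chi$ or, for a single step, the constant false. The axes $\up$ and $\lt$ give atoms with their arguments exchanged. Thus $\chi$ holds at $a$ iff the query has a solution $h\colon Z\to T$ with $h(x)=a$.

Define the \emph{anchor} $o$ to be $y$ if $\up\notin A$, and $x$ otherwise. A step along $\dn$, $\rt$ or $\lt$ starts in the closure of its target. A step along $\up$, $\rt$ or $\lt$ ends in the closure of its source. By induction on $\alpha$, \emph{every solution $h$ has its image in $\cl(h(o))$}.

\subsubsection*{Partial solutions}

Deleting a node $v$ splits the binary tree into three parts: $U_1(v)=B_{v\cdot1}$, $U_2(v)=B_{v\cdot2}$, and the complement $U_0(v)$ of $B_v$. The nonempty sets of this form are called \emph{sides}. They are the two components obtained by cutting an edge.

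A \emph{profile} is a map $\lambda\colon Z\to\{\bullet,0,1,2\}$. A map $h\colon Z\to T$ has at $v$ the profile that sends $z$ to $\bullet$ if $h(z)=v$, and to $i$ if $h(z)\in U_i(v)$. A profile is \emph{admissible at $v$} if the following conditions hold.
\begin{enumerate}[label=(A\arabic*)]
\item No variable is sent to an empty part. For each atom $P(z)$ with $\lambda(z)=\bullet$, the node $v$ satisfies $P$.
\item For each binary atom on $(z,z')$, the pair $(\lambda(z),\lambda(z'))$ is one of $(0,0)$, $(1,1)$, $(2,2)$, $(0,\bullet)$, or else
\begin{itemize}[nosep]
\item for $\kw{desc}_P$: it is $(\bullet,1)$ or $(0,2)$, or it is $(0,1)$ and $v$ satisfies $P$;
\item for $\kw{sib}_P$: it is $(\bullet,2)$, or it is $(0,2)$ and $v$ satisfies $P$.
\end{itemize}
\item If some variable is sent to $1$, then $\lambda(o)=1$.
\end{enumerate}
Following the binary path from $h(z)$ to $h(z')$, one sees that an atom is true iff (A2) holds for it at all nodes. Condition (A3) at all nodes says that the image of $h$ lies in $\cl(h(o))$. So $h$ is a solution iff all its profiles are admissible.

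For a side $U$, let $*$ denote the unique node outside $U$ that is adjacent to $U$ in the binary tree. A \emph{partial solution on $U$} is a map $h\colon Z\to U\cup\{*\}$ whose profiles at all nodes of $U$ are admissible. Put $\ins(h)=h^{-1}(U)$. For $a\in U\cup\{*\}$ let
\[
\C(U,a)=\{\ins(h) : h\text{ is a partial solution on }U,\ h(o)=*,\ h(x)=a\}.
\]

\begin{lem}\label{lem:lattice}
Every family $\C(U,a)$ is closed under union and intersection. For fixed $U$, there are at most $2|Z|+1$ distinct nonempty families $\C(U,a)$ with $a\in U$.
\end{lem}
\begin{proof}
Let $\mathcal H$ be the set of partial solutions on $U$ with $h(o)=*$. We first describe $\mathcal H$ as a set of maps into a linear order $Y$.

\emph{Case 1: $U$ is the complement of $B_w$, so $*=w$.} Condition (A3) says that the image lies in $Y=(\cl(w)\cap U)\cup\{w\}$. Order $Y$ by depth, and from left to right within each depth. Then $*$ is greatest. For each binary atom, (A2) allows the pair $(*,*)$ and the pairs that satisfy the atom in $T$.

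\emph{Case 2: $U=B_w$.} Condition (A3) says that the image lies in the set $Y$ consisting of $*$, $w$ and the later siblings of $w$. Order $Y$ in this way, so that $*$ is least. For $\kw{desc}_P$, (A2) allows exactly the pairs in $\{*\}\times Y$. For $\kw{sib}_P$ it allows $(*,*)$ and the pairs $a<b$ such that $P$ holds at all elements of $Y$ strictly between them.

We claim that each of these binary relations is closed under coordinatewise minimum and maximum. The only nontrivial situation is that of two allowed pairs $(a,b)$ and $(a',b')$ with $a<a'$ and $b'<b$. We must show that $(a,b')$ and $(a',b)$ are allowed. In both cases $(a',b')\ne(*,*)$, so $a<a'<b'<b$. For $\kw{sib}_P$, the two new intervals lie within the interval from $a$ to $b$, which proves the claim. For $\kw{desc}_P$ we must be in Case~1, since $a'$ is not least. There, $\kw{desc}_P(a,b)$ says that $a$ is a proper ancestor of $w$, that $b$ is deeper than $a$, and that $P$ holds at the ancestors of $w$ of intermediate depth. Both $a$ and $a'$ are ancestors of $w$, and the range of depths only shrinks. This proves the claim.

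The remaining constraints are unary, so $\mathcal H$ is closed under pointwise minimum and maximum. In Case~1 reverse the order, so that $*$ is least in both cases. Then
\[
\ins(\min(h,h'))=\ins(h)\cap\ins(h'),\qquad \ins(\max(h,h'))=\ins(h)\cup\ins(h').
\]
Consequently, for $a\le b$ in $Y$,
\begin{equation}\label{eq:cross}
C\in\C(U,a),\ C'\in\C(U,b)\quad\Longrightarrow\quad C\cap C'\in\C(U,a),\ \ C\cup C'\in\C(U,b).
\end{equation}
Taking $a=b$ gives the first assertion.

For nonempty $\C(U,a)$, let $L_a$ and $G_a$ be its least and greatest members. By \eqref{eq:cross}, $a\le b$ implies $L_a\subseteq L_b$ and $G_a\subseteq G_b$. So the pair $(L_a,G_a)$ takes at most $2|Z|+1$ values. Suppose that $a\le b$ give the same pair. For $C\in\C(U,a)$ we get $C=C\cup L_b\in\C(U,b)$. For $C'\in\C(U,b)$ we get $C'=G_a\cap C'\in\C(U,a)$. Hence the two families are equal.
\end{proof}

A nonempty family of subsets of $Z$ that is closed under union and intersection has a \emph{description} of $O(|Z|^2)$ bits \cite{Bir}. We record its least member $L$, its greatest member $G$, and for each $z\in G$ the least member $L_z$ containing $z$. A set $C$ belongs to the family iff $L\subseteq C\subseteq G$ and $L_z\subseteq C$ for all $z\in C$, since then $C=L\cup\bigcup_{z\in C}L_z$. The empty family gets a special description.

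\subsubsection*{Local rules}

A \emph{request from $U$} is a family $\R$ of subsets of $Z$. It \emph{succeeds} if the complementary side has a partial solution $g$ with $g(x)=*$, $g(o)\neq*$ and $Z\setminus\ins(g)\in\R$.

Fix a node $v$, write $U_i$ for $U_i(v)$, and put $\C(U_i,*)=\{\emptyset\}$ if $U_i$ is empty. A \emph{source} at $v$ is either $\bullet$ or a pair $(i,\R)$, where $\R$ is a request from the side $U_i$. An admissible profile $\lambda$ \emph{fits} a source if
\begin{itemize}[nosep]
\item for the source $\bullet$: $\lambda(x)=\bullet$;
\item for the source $(i,\R)$: $\lambda(x)=i$, $\lambda(o)\ne i$ and $\lambda^{-1}(i)\in\R$;
\item in both cases: $\lambda^{-1}(k)\in\C(U_k,*)$ for all $k\in\{0,1,2\}\setminus\{\lambda(x),\lambda(o)\}$.
\end{itemize}
For each side $U_j$ other than the one it came from, the source \emph{forwards} the request
\[
\{Z\setminus\lambda^{-1}(j):\lambda\text{ fits the source and }\lambda(o)=j\}
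\]
from the complement of $U_j$. The source is \emph{good} if some fitting profile has $\lambda(o)=\bullet$, or if some request that it forwards succeeds.

\begin{lem}\label{lem:rules}
Let $U$ be the complement of a side $U_j$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\C(U,*)$ consists of the sets $Z\setminus\lambda^{-1}(j)$, where $\lambda$ is admissible at $v$, $\lambda(x)=\lambda(o)=j$, and $\lambda^{-1}(k)\in\C(U_k,*)$ for both $k\ne j$.
\item Towards $U_j$, the source $\bullet$ forwards $\C(U,v)$. For $i\neq j$ and $a\in U_i$, the source $(i,\C(U_i,a))$ forwards $\C(U,a)$.
\item $\chi$ holds at $v$ iff $\bullet$ is good. A request $\R$ from $U_i$ succeeds iff $(i,\R)$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
A partial solution on a side is restricted to a smaller side by sending all variables outside the smaller side to its $*$. This does not change the profiles at the nodes of the smaller side. Therefore a partial solution on $U$ is the same as an admissible profile $\lambda$ at $v$, together with partial solutions $h_k$ on the nonempty parts $U_k$, $k\neq j$, such that $\ins(h_k)=\lambda^{-1}(k)$. A solution on all of $T$ decomposes in the same way, using all three parts.

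Items (i) and (ii) are this decomposition with $o$ placed outside $U$, and with $x$ placed outside $U$, at $v$, or at $a$. For (iii), apply it to a solution with $h(x)=v$, or to a partial solution on the complement of $U_i$. The two alternatives in the definition of ``good'' are that $o$ is placed at $v$, or in one of the other parts.
\end{proof}

\section{Containment}\label{sec:cont}

\subsection{Containment preliminaries}

\subsubsection*{Annotations}

Let $n=|\phi|+|\psi|$. An \emph{$\ell$-bit scheme} for $\phi,\psi$ specifies when an assignment of $\ell$-bit strings to the nodes of a tree is \emph{valid}. It consists of a condition on the string at the root, and a condition on the strings at a node and at its binary children. Both must be decidable from $\phi,\psi$ in space polynomial in $\ell+n$. The string at $v$ records which binary neighbours $v$ has, which labels of $\phi,\psi$ it carries, and a claimed truth value for each node subformula. We require that every tree has a valid annotation, and that all claims of a valid annotation are correct.

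\begin{prop}\label{prop:alg}
Given an $\ell$-bit scheme, $\phi\subseteq\psi$ is decidable in time $2^{\mathrm{poly}(\ell+n)}$. If $\phi$ is one-way, it is decidable in space $\mathrm{poly}(\ell+n)$.
\end{prop}
\begin{proof}
Add a bit saying that $B_v$ contains a node satisfying $\phi$ but not $\psi$. Require that the root has this bit set and has no sibling. For single-labeled trees, allow at most one of the recorded labels at each node. Then countermodels correspond to valid annotated binary trees. Their existence is the emptiness problem for a tree automaton with $2^{\ell+1}$ states, which gives the time bound.

If $\phi$ is one-way, Theorem~\ref{thm:thin} lets us search only among trees of Strahler number at most $s=O(n^2)$. Guess the root string and continue downwards. At each node, guess the strings of the children and check the local condition. If there is one child, continue with it. If there are two, verify one of them by a recursive call with bound $s-1$, and then continue with the other with bound $s$. A call with bound $0$ rejects.

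In a tree of Strahler number at most $s$, one subtree of the root has number at most $s-1$. So the procedure finds a countermodel if there is one. It stores $O(s)$ strings at a time, and Savitch's theorem removes the nondeterminism.
\end{proof}

\subsubsection*{Tilings}

A \emph{tiling system} has a finite set $D$ of tiles, relations $H,V_0,V_1\subseteq D^2$, and two tiles $t_s,t_f$. A \emph{row} of width $N$ is a word in $D^N$ whose consecutive letters are related by $H$. A row $r'$ is a \emph{$b$-successor} of $r$ if $(r_j,r'_j)\in V_b$ for all $j$.

A \emph{linear solution} is a finite sequence of rows, each a $0$-successor of the previous one. A \emph{branching solution} is a finite tree of rows in which each inner row has two children, a $0$-successor and a $1$-successor. In both cases the first row must begin with $t_s$, and every last row must end with $t_f$.

\begin{fact}\label{fact:tile}
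Let $n$ be given in unary. The existence of a linear solution of width $2^n$ is \ES-hard. The existence of a branching solution is \ET-hard for width $n$ and \EET-hard for width $2^n$.
\end{fact}

This is the standard encoding of space-bounded machines by tilings \cite{Chl,vEB}, applied in the branching case to alternating machines \cite{CKS}. A row holds a configuration and an existentially chosen pair of instructions, and $V_b$ carries out instruction $b$ of the pair. Special tiles starting from $t_s$ spell the initial configuration, and $t_f$ is a blank cell of an accepting one.

\subsection{Lower bounds}

Each reduction below builds a single-labeled countermodel from a positive instance, and shows that any multi-labeled countermodel implies a positive instance. It therefore works for both kinds of trees. Note that every finite word can be laid out along any one axis $d$.

\begin{thm}\label{thm:lowPS}
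For every axis $d$, containment for $\CTP_d$ is \PS-hard.
\end{thm}
\begin{proof}
For $d=\dn$ this is the lower bound of \cite{FHMS}, proved there for both kinds of trees. For the other axes, the nodes reachable from the context node form a word with positions $0,1,2,\dots$. Write $\mathsf X$ for $\tup d$ and $\theta\,\mathsf U\,\eta$ for $\tup{d_\theta}\eta$.

We are given $\Gamma=\{1,\dots,m\}$, a function $f\colon\Gamma^3\to\Gamma$, a word $w_0\dots w_P$ with $P\ge2$, and $g\in\Gamma$. Extend the word by $w_{j+P+1}=f(w_j,w_{j+1},w_{j+2})$. It is \PS-hard to decide whether $g$ occurs in the resulting infinite word, since this word can list the configurations of a deterministic machine.

Code $a\in\Gamma$ by a block of length $K=6(m+1)$ over the labels $0,1$, with $1$ exactly at the offsets $0$, $2$ and $6a$. In a sequence of blocks no two $1$'s are adjacent, and two $1$'s at distance two mark the start of a block. Let $\beta_a$ be the conjunction of formulas $\mathsf X^k0$ and $\mathsf X^k1$ that spells the block of $a$.

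For $k\ge1$ put $[k]\theta:=\theta\,\mathsf U\,\mathsf X^{k-1}0$. If $[k]\theta$ holds at position $x$, then $0$ holds at $x+k$ or $\theta$ holds at $x+1$. The converse is true in a sufficiently long $0/1$-word without adjacent $1$'s. For $a,b,c\in\Gamma$, let $(k_1,\dots,k_5)=(5,\,7,\,5+6a,\,5+K+6b,\,5+2K+6c)$ and
\[
\rho_{abc}:=[k_1][k_2-1][k_3-2][k_4-3][k_5-4]\ \mathsf X^{(P+1)K}\beta_{f(a,b,c)}.
\]
At $x$, this formula implies that $0$ holds at some $x+k_i$ or that $\beta_{f(a,b,c)}$ holds at $x+5+(P+1)K$. Again the converse is true in the words just mentioned. Put
\[
\phi:=\bigwedge_{j\le P}\mathsf X^{6+jK}\beta_{w_j}\ \wedge\ \Bigl(\bigwedge_{a,b,c}\rho_{abc}\Bigr)\mathsf U\,\mathsf X^5\beta_g,
\qquad
\psi:=\top\,\mathsf U\,(0\wedge1).
\]
If $g$ occurs, then $0^6$ followed by the blocks of a long enough prefix of $w$ is a countermodel.

Conversely, take a countermodel. No position after the first carries both labels. Let $x^*\ge 1$ witness the until in $\phi$, and let $j^*$ be least with $1+j^*K\ge x^*$. For each $j<j^*$ the formulas $\rho_{abc}$ hold at $1+jK$. By induction, the block of $w_j$ starts at $6+jK$ for every $j\le j^*+P$. The occurrence of $\beta_g$ at $x^*+5$ lies within these blocks. It is therefore aligned with one of them, and $g$ occurs in $w$.
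\end{proof}

\begin{thm}\label{thm:lowreg}
Containment is
\begin{enumerate}[label=(\roman*),nosep]
\item \ES-hard for $\CTP_d^{\cup,\cap}$ and for $\RTP_d^{\cap}$, for every axis $d$;
\item \ET-hard for $\RTP_{\dn,\up}$ and \EET-hard for $\RTP_{\dn,\up}^\cap$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Codes.} We code rows over an alphabet $\Delta$. For width $n$, the tile $t$ in column $j$ is the letter $(t,j)$. For width $2^n$, each tile is followed by its column number in binary, least significant bit first, with bit $i$ written as $0_i$ or $1_i$. A sequence of rows in which $r_j$ is a $b_j$-successor of $r_{j-1}$ is coded by
\[
s\,r_0\,s_{b_1}r_1\cdots s_{b_k}r_k\,\$ .
\]
We call $s,s_0,s_1$ \emph{separators}. A branching solution is coded by the tree whose branches are these words, forking at the ends of rows.

For a set $\Gamma=\{a_1,\dots,a_m\}$ of letters, let $\kw{run}^d_\Gamma$ be the path that moves along $d$ with all intermediate nodes in $\Gamma$. In $\RTP_d$ it is $((d;?a_1)^*;\dots;(d;?a_m)^*)^*;d$. In $\CTP_d^{\cup}$ it is a conditional step, because $\theta\vee\eta$ can be written as $\tup{?\theta\cup{?\eta}}\top$.

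\emph{Errors.} A \emph{window} is a path $?a_1;d^{k_1};?a_2;\dots;?a_r$. Polynomially many windows detect the following errors:
\begin{itemize}[nosep]
\item two different letters at one node, or two consecutive letters that cannot be consecutive in a code;
\item a violation of $H$, a wrong first tile, or a wrong last tile;
\item for width $2^n$: a $1$ in the first counter of a row, a $0$ in its last counter, or an all-ones counter followed by a tile;
\item for width $2^n$: a bit that is kept although all lower bits are $1$, or flipped although some lower bit is $0$.
\end{itemize}
For the vertical constraints put $\kw{next}_b:=\kw{run}^d_\Delta;?s_b;\kw{run}^d_\Delta$, and let $(t,t')\notin V_b$. For width $n$ the errors are $?(t,j);\kw{next}_b;?(t',j)$. For width $2^n$ they are
\[
?t;\Bigl(\kw{next}_b\cap\bigcap_{i=1}^n(\alpha_{i,0}\cup\alpha_{i,1})\Bigr);?t',
\qquad
\alpha_{i,c}:={?\tup{d^i}c_i};\kw{next}_b;?\tup{d^i}c_i ,
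\]
where $c\in\{0,1\}$. In $\RTP$ we replace the union by $\alpha_{i,0}^*;\alpha_{i,1}^*$, which contains it. In the code of a solution this makes no difference. Each use of $\alpha_{i,c}$ there advances by exactly one row, so the intersection with $\kw{next}_b$ forces exactly one use.

Let $\delta_1,\dots,\delta_k$ be all the errors. None of them matches in the code of a solution. Conversely, a word in $s(\Delta\cup\{s_0,s_1\})^*\$$ in which none of them matches codes a correct sequence of rows. Put $\varepsilon_i:=\tup{d^+;\delta_i}\top$. In $\CTP_d^{\cup,\cap}$ let $\psi:=\bigvee_i\varepsilon_i$. In $\RTP$ let
\[
\psi:=\tup{(?\varepsilon_1;d)^*;\dots;(?\varepsilon_k;d)^*}s .
\]
At a node with a $d$-successor labeled $s$, each $\varepsilon_i$ implies $\psi$. At a node not labeled $s$, the formula $\psi$ implies some $\varepsilon_i$.

\emph{Proof of (i).} Use width $2^n$ and $\phi:=\tup{d;?s;\kw{run}^d_{\Delta\cup\{s_0\}}}\$$. The code of a linear solution, preceded by a context node with a fresh label, is a countermodel. Conversely, in a countermodel no $\varepsilon_i$ holds at the context node. By Fact~\ref{fact:pres}, the word spelled by a witness for $\phi$ has no error. It therefore codes a linear solution.

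\emph{Proof of (ii).} Let $d=\dn$, $\kw{down}:=\kw{run}^{\dn}_\Delta$ and $\kw{up}:=\kw{run}^{\up}_\Delta$. The following formula performs a depth-first traversal:
\begin{align*}
\kw{left}&:=(\kw{down};?s_0)^*;\kw{down};?\$;\kw{up};(?s_1;\kw{up})^*,\\
\phi&:=\tup{\dn;?s;\kw{left};(?s_0;\up;\dn;?s_1;\kw{left})^*}s .
\end{align*}
The code of a branching solution, below a context node with a fresh label, satisfies $\phi$ and not $\psi$.

Conversely, take a countermodel and a walk witnessing $\phi$. Let $r$ be the $s$-node reached by its first step. No node below the context node carries two letters. Define inductively that a separator is \emph{complete} if $\kw{down}$ leads from it to a $\$$-node, or to two complete siblings labeled $s_0$ and $s_1$. Every use of $\kw{up}$ is followed by a test for a separator, so it ends at the nearest proper ancestor with no letter from $\Delta$.

Consider the separators $v$ at which the walk stops after $\dn;?s$, after $\kw{down};?s_0$, after $\up;\dn;?s_1$, or after $\kw{up}$. We claim:
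\begin{enumerate}[label=(\alph*),nosep]
\item $v$ is $r$ or lies below $r$, and all nodes after $r$ on the path to $v$ have letters in $\Delta\cup\{s_0,s_1\}$;
\item every $s_1$-node on this path has a complete sibling labeled $s_0$;
\item if $v$ was reached by $\kw{up}$, then $v$ is complete.
\end{enumerate}
The step $\kw{down};?s_0$ clearly preserves these claims. The step $\kw{down};?\$;\kw{up}$ returns to the separator where it began and shows that it is complete. The step $?s_0;\up;\dn;?s_1$ starts at a node reached by $\kw{up}$, so (c) gives (b) for the new node. The step $?s_1;\kw{up}$ starts at a complete node, which has a complete $s_0$-sibling by (b). So the separator that it reaches is complete.

The walk ends with $\kw{up}$ at an $s$-node. By (a) this node is $r$, and by (c) it is complete. Unfolding the definition of completeness gives a finite tree of words in which every $s_0$ and $s_1$ occurs in an $s_0/s_1$ fork. By Fact~\ref{fact:pres}, none of its branches has an error. So it codes a branching solution. For width $n$ no intersection was used, and Fact~\ref{fact:tile} gives both claims.
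\end{proof}

\begin{thm}\label{thm:lowcap}
Containment for $\CTP_{\dn,\up}^\cap$ is \ES-hard.
\end{thm}
\begin{proof}
We reduce from linear solutions of width $2^n$, with $D=\{1,\dots,m\}$. Let $K=3n+1$, and define for $i<n$
\begin{gather*}
\theta_n:=l_n\wedge\tup{\dn^+}\#,\qquad
\theta_i:=l_i\wedge\tup{\dn_{\tup\dn\theta_{i+1}}\cap\dn^3}\top,\\
\rho:=\tup\dn\theta_0,\qquad
\phi:=\tup{\dn^K;?s;\dn;?\rho;\dn_\rho}\$ .
\end{gather*}
These formulas have polynomial size, because $\theta_{i+1}$ occurs only once in $\theta_i$.

A \emph{canonical tree} has a spine that ends in nodes $z_0,\dots,z_{r+1}$, with $r\ge1$. The node $z_0$ has depth $K$ and label $s$, and $z_{r+1}$ has label $\$$. Each of $z_1,\dots,z_r$ has a further child labeled $l_0$. Below each $l_i$-node with $i<n$ hangs a chain of three nodes, the first two of which have a further child labeled $l_{i+1}$. Below each $l_n$-node hangs a nonempty chain whose last node, the \emph{marker}, is labeled $\#$. All other nodes have a dummy label. The formula $\phi$ holds at a node $v$ iff some canonical tree has a homomorphism that sends its root to $v$.

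Each $l_i$-node with $i<n$ has two $l_{i+1}$-descendants, at distances $2$ and $3$. We read these as the bits $0$ and $1$. Thus $z_j$ carries row $j$, whose $2^n$ cells are the $l_n$-nodes. The tile of a cell is its distance to its marker. Put
\begin{gather*}
\sigma_{i,c}:=\dn^{2+c};?l_{i+1},\qquad
\pi_{i,c}:=\sigma_{i,c};\dots;\sigma_{n-1,c},\qquad
\tau_t:=\tup{\dn^t}\#,\\
\kw{same}:=\bigcap_{i=0}^n\bigl(\up^+;?l_i;\up^K;\dn^{K+1};?l_i;\dn^+\bigr),
\end{gather*}
where $\pi_{n,c}={?\top}$.

In a canonical tree, the $K$-th ancestor of an $l_i$-node of row $j$ exists, and it is $z_j$ or an ancestor of $z_j$. Hence $\kw{same}$ relates two markers iff, for every $i$, the $l_i$-ancestor of the second is one level deeper than that of the first. For $i=0$ this says that the rows are consecutive. For the remaining $i$ it then says that all address bits agree.

The errors $\delta_1,\dots,\delta_k$ are the formulas $\tup{\dn^+}\eta$, where $\eta$ is one of
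\begin{align*}
&l_n\wedge\tup{\dn^m;\dn^+}\#,\\
&s\wedge\tup{\dn^2;?l_0;\pi_{0,0}}\tau_t &&(t\ne t_s),\\
&\tup\dn\$\wedge\tup{\dn;?l_0;\pi_{0,1}}\tau_t &&(t\ne t_f),\\
&l_i\wedge\tup{\sigma_{i,0};\pi_{i+1,1}}\tau_t\wedge\tup{\sigma_{i,1};\pi_{i+1,0}}\tau_{t'} &&(i<n,\ (t,t')\notin H),\\
&l_n\wedge\tup{\dn^t;?\#;\kw{same};?\#;\up^{t'}}l_n &&((t,t')\notin V_0).
\end{align*}
A canonical tree satisfies no error iff it represents a solution. Moreover, each error holds in some canonical tree.

It remains to express the disjunction of the errors, which we do as in \cite{MS}. With fresh labels $p,q$, let $\widehat\theta:=p\wedge\tup\dn(q\wedge\tup\dn\theta)$ and $\gamma:=\bigwedge_i\widehat{\delta_i}$. Put
\[
\phi':=\tup{(\dn;?\gamma)^{k-1};\dn;?\widehat\phi;(\dn;?\gamma)^{k-1}}\top,\qquad
\psi':=\tup{\dn^+;?\widehat{\delta_1};\dn;?\widehat{\delta_2};\dots;\dn;?\widehat{\delta_k}}\top .
\]
Suppose there is no solution. By Fact~\ref{fact:pres}, wherever $\phi$ holds some $\delta_j$ holds. Let $u_1,\dots,u_{2k-1}$ be a chain witnessing $\phi'$. Then $u_k$ satisfies some $\widehat{\delta_j}$, and $u_{k-j+1},\dots,u_{2k-j}$ witness $\psi'$. So $\phi'\subseteq\psi'$.

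Suppose instead that a canonical tree $C$ represents a solution. Below a dummy root, take a chain $u_1,\dots,u_{2k-1}$ of $p$-nodes. Give $u_k$ one $q$-child, with $C$ below it. Give every other $u_h$, for each $i$, a $q$-child with a canonical model of $\delta_i$ below it. The root satisfies $\phi'$. A witness for $\psi'$ uses $k$ consecutive $p$-nodes and hence uses $u_k$. So some $\delta_j$ would hold at the root of $C$ in the larger tree. But such a match cannot leave $C$: no node above $C$ has a label $l_i$, and $\up^K$ is applied only to nodes of depth at least $K$ in $C$. As $C$ satisfies no error, $\psi'$ fails at the root.
\end{proof}

\subsection{Upper bounds}

\begin{thm}\label{thm:upper}
Let $\phi$ and $\psi$ use any axes and any of the five operators.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\phi$ is one-way, then $\phi\subseteq\psi$ is decidable in \ES, and in \PS{} if $\cap$ is absent.
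\item In general it is decidable in \EET, and in \ET{} if $\cap$ is absent.
\end{enumerate}
\end{thm}
\begin{proof}
For each automaton $M$ of $\phi$ or $\psi$, annotate a node $v$ with two relations on states. The relation $I(v)$ is meant to list the loops at $v$ that stay in $B_v$, and $L(v)$ is meant to list all loops at $v$. Claimed truth values are computed from the labels and the relations $L(v)$, as in Section~\ref{sec:aut}.

Let $E_\mu$ be the relation given by the $\mu$-transitions of $M$. Let $F(v)$ be the relation given by those test transitions whose test is claimed true at $v$. With $i$ ranging over the existing binary children, we require
\begin{gather*}
I(v)=\Bigl(F(v)\cup\bigcup_i E_i;I(v{\cdot}i);E_{\bar\imath}\Bigr)^*,\\
L(\mathrm{root})=I(\mathrm{root}),\qquad
L(v{\cdot}i)=\bigl(I(v{\cdot}i)\cup E_{\bar\imath};L(v);E_i\bigr)^* .
\end{gather*}
The intended relations satisfy these equations, as one sees by cutting a loop at each return to its base node. They are also the only solution. Indeed, once the earlier automata are dealt with, $F$ is correct; then $I$ is determined bottom-up and $L$ top-down.

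This is a scheme with $2^{O(n)}$ bits, and with polynomially many bits if $\cap$ is absent. Apply Proposition~\ref{prop:alg}.
\end{proof}

\begin{thm}\label{thm:uppercap}
If $\{\dn,\up\}\not\subseteq A$, then containment for $\CTP_A^{\neg,\vee,\approx,\cap}$ is in \PS.
\end{thm}
\begin{proof}
All formulas are one-way, so by Proposition~\ref{prop:alg} it suffices to give a scheme with polynomially many bits. Labels and Boolean connectives are checked directly. Let $\chi$ be a subformula $\tup\alpha\theta$ or a path equality, and use the notation of Section~\ref{sec:lattice}. For each binary edge at $v$, and for each of its two sides $U$, the string at $v$ contains
\begin{itemize}[nosep]
\item a description of a family, claimed to be $\C(U,*)$;
\item a list of at most $2|Z|+2$ descriptions of requests from $U$, each with a bit claiming whether the request succeeds.
\end{itemize}
This takes $O(|Z|^3)$ bits. The local conditions are as follows.
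\begin{enumerate}[label=(\arabic*),nosep]
\item The two ends of an edge agree on its data.
\item The claimed families $\C(U,*)$ obey Lemma~\ref{lem:rules}(i).
\item Every request forwarded by $\bullet$, or by a listed incoming request, is listed.
\item The bits and the claimed value of $\chi$ obey Lemma~\ref{lem:rules}(iii).
\end{enumerate}
Admissibility is evaluated with the claimed values of the proper subformulas of $\chi$. The conditions quantify only over profiles and subsets of $Z$, so they can be checked in polynomial space.

Every tree has a valid annotation. For each side $U$, list the distinct families $\C(U,a)$ with $a\in U$, together with their true bits. By Lemma~\ref{lem:lattice} these families and $\C(U,*)$ have descriptions, and the lists are short enough. By Lemma~\ref{lem:rules}(ii) the lists are closed under forwarding.

Conversely, take a valid annotation, and assume inductively that its claims for the proper subformulas of $\chi$ are correct. By (2) and induction on $|U|$, the claimed families $\C(U,*)$ are correct. Hence forwarding is computed correctly. A request is always forwarded into a strictly smaller side. By (3), (4) and induction on the size of the receiving side, all bits are correct. By (4), so is the claimed value of $\chi$.
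\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:uppercap} gives the upper bound in the left entry of the second row. Theorem~\ref{thm:upper}(ii) gives the upper bounds in the right entries of the last two rows. In all other entries the formulas are one-way, and Theorem~\ref{thm:upper}(i) applies.

For the lower bounds, adding axes or operators preserves hardness, and $\CTP_A^S\subseteq\RTP_A^S$. All \PS{} entries are hard by Theorem~\ref{thm:lowPS}. The right entry of the second row is hard by Theorem~\ref{thm:lowcap}. The remaining entries are hard by Theorem~\ref{thm:lowreg}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have classified containment for all conditional and regular tree patterns built from the four axes and the five operators. Two independent mechanisms take the problem out of \PS. A star that combines child and parent steps can traverse a whole computation tree, which turns space into alternating space. Intersection costs one exponential, except for union-free conditional patterns with at most one vertical axis, whose partial matches form a lattice.

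Some questions remain. Being one-way is a sufficient condition for thin countermodels, and Theorem~\ref{thm:lowreg} shows that it cannot simply be dropped. It is not a necessary condition: $(\up;\dn)^*$ is harmless. Which individual stars allow \ET-hardness? The questions of \cite{FHMS} about expressive power, and about simulations between patterns, are not addressed here.

\end{document}
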